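\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{#1} \textit{#2}\par\medskip}
\begin{document}

\title{Noise-induced oscillation death in serial arrays of spin-torque
oscillators: global thresholds and the role of charge conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Common current noise has been reported to stop the precession in a serial
array of spin-torque oscillators with an LC load, above an intensity
$D_{\rm trap}$ found from a local estimate. We treat the global problem, for
any number of oscillators and all initial orientations off the field axis.
For the published equations we prove that oscillation death has probability
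zero at $D\le D_{\rm trap}$, and probability one beyond a window whose
relative width is about $10^{-4}$ at the standard parameters. These equations,
however, violate Kirchhoff's current law. Once the law is restored, no
intensity of noise traps even one oscillator in the field-aligned state.
Instead, very strong noise drives the whole array to the antiparallel state,
which is a saddle without noise. For RC and LC loads this happens with
probability one or zero, according to the sign of a single Lyapunov exponent.
For a resistive load we obtain the exact threshold in terms of Bessel functions.
\end{abstract}

\section{Introduction}

A random force shared by all members of an ensemble can create order: it may
align their phases, or bring them to rest. Serially connected spin-torque
oscillators (STOs) are a natural setting for such effects, since one current
both feeds and couples them \cite{Grollier,Pikovsky}, and current noise has
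been proposed as a means of synchronizing STOs \cite{Nakada}.

Zaks and Pikovsky \cite{ZP}, besides relating the loss of synchrony in these
arrays to a homoclinic bifurcation, described noise-induced oscillation death.
In their simulations of an array with an LC load, all magnetic moments turned
parallel to the external field when the noise intensity $D$ exceeded
\begin{equation}\label{Dtrap}
D_{\rm trap}=\frac{\omega}{\Omega^2(1-\varepsilon)}\Big(1-\frac{I_H}{I_0}\Big).
\end{equation}
Here $I_0$ is the mean current, $I_H$ is its value at the Hopf bifurcation, and
$\omega,\Omega,\varepsilon$ characterize the circuit. For resistive and RC
loads they found no lasting suppression. As far as we know, this is still the
most complete account of the effect. Expression (\ref{Dtrap}) comes from
averaging the real part of an instantaneous eigenvalue, which does not in
general give the Lyapunov exponent. Global attraction was inferred from
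simulations.

Below we prove three results, each valid for any number $N$ of oscillators.
First, for the equations of \cite{ZP} the transition is global, and
(\ref{Dtrap}) is a strict but very accurate lower bound for its position
(Theorem~1). Second, this transition is caused by a term incompatible with
charge conservation. In consistent RC and LC circuits the aligned state repels
at every $D$, and the array obeys a zero--one law for death in the
\emph{antiparallel} state (Theorem~2). Third, the same kind of death occurs with
a resistive load, at a threshold that can be found exactly (Theorem~3).

Several of our tools are classical. Angular averages for Lyapunov exponents go
back to Furstenberg and Khasminskii \cite{Khas}. Stabilization of linear
systems by random rotations is treated in \cite{Khas,ACW}, weak-noise
expansions in \cite{APW}, and exact formulas for planar systems and angular
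diffusions in \cite{IL,Risken}. The passage from local to global behavior
through occupation measures follows the theory of stochastic persistence and
extinction \cite{Benaim,BS,HN}. The main task here is to control the
stationary states of $N$ coupled oscillators driven by just one noise.

We proceed as follows. Sections~\ref{s:sto} and \ref{s:circ} introduce the
oscillator and the circuits. In Sect.~\ref{s:glob} the fate of the ensemble is
reduced to growth rates at the equilibria. These rates are evaluated for each
circuit in Sect.~\ref{s:noise}.

\section{Spin-torque oscillator: equations in Mercator coordinates}\label{s:sto}

In the time units of \cite{ZP}, the Landau--Lifshitz--Gilbert--Slonczewski
equation for the unit magnetization reads
\[
\dot{\mathbf m}=-\mathbf m\times\mathbf H
-\alpha\,\mathbf m\times(\mathbf m\times\mathbf H)
+\beta J\,[\mathbf m\times(\mathbf m\times\mathbf e_x)-\alpha\,\mathbf m\times\mathbf e_x],
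\]
where $\mathbf H=(H_a+H_km_x,\,0,\,-H_{dz}m_z)$, $J$ is the current through the
stack, and all constants are positive. We abbreviate
\[
h=H_{dz}/2,\quad K=H_k+h,\quad b=h\sqrt{1+\alpha^2},\quad
j_0=\beta I_0,\quad j_H=\alpha(H_a+K).
\]
Put $m_x=x=\tanh s$ and $m_y+im_z=e^{i\phi/2}/\cosh s$. This is the logarithmic
form of the stereographic variable of \cite{LN}. In terms of the rescaled
charge $q=\beta\int_0^tJ\,dt$, substitution gives
\begin{equation}\label{merc}
\begin{gathered}
ds=(\alpha U+h\sin\phi)\,dt-dq,\qquad
d\phi=2(U-\alpha h\sin\phi)\,dt+2\alpha\,dq,\\
U=H_a+x(K-h\cos\phi).
\end{gathered}
\end{equation}
Thus the current translates all units by the same vector, and the remaining
terms are bounded. We take $\phi$ modulo $2\pi$.

\subsection{Motion near the states of equilibrium}

The poles $x=p=\pm1$ are equilibria for every current. We measure the distance
to the pole $p$ by $z=e^{-ps}$, and shift the angle to $\chi=\phi+\delta_p$,
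where $\delta_-=\arctan\alpha$ and $\delta_+=\pi-\delta_-$. Up to drift terms
$O(z^2)$, Eqs.~(\ref{merc}) become
\begin{equation}\label{pole}
\begin{aligned}
d\log z&=p\,dq-\alpha(pH_a+K)\,dt+b\sin\chi\,dt,\\
d\chi&=2(H_a+pK+b\cos\chi)\,dt+2\alpha\,dq .
\end{aligned}
\end{equation}
The vector $\exp(\int b\sin\chi\,dt)\,(\cos\frac\chi2,\sin\frac\chi2)$ is
propagated by the matrix $M_t$ that solves
\begin{equation}\label{M}
dM=b\,\mS M\,dt+\mR M\circ[(H_a+pK)\,dt+\alpha\,dq],\quad
\mS=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\mR=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
with $M_0=1$. Clearly $\det M_t=1$ and $0\le\log\|M_t\|\le bt$.

At constant current, the aligned pole $p=1$ loses stability at $\beta J=j_H$.
If $H_k<H_a<H_k+H_{dz}$, the antiparallel pole $p=-1$ is a saddle for
$0\le\beta J<j_{st}=\sqrt{h^2-(K-H_a)^2}$.

\section{Circuits with noisy current: equations of motion}\label{s:circ}

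The stack consists of $N$ identical units (\ref{merc}). Its normalized
resistance is $r=1-\varepsilon X$, where $X=N^{-1}\sum_ix_i$ and
$0<\varepsilon<1$. The source supplies the current $I_0(1+\sigma\dot W)$, where
$W$ is a Wiener process and $\sigma=\sqrt{2D}>0$. We use the Stratonovich
interpretation, which also underlies (\ref{Dtrap}). The positive circuit
constants $\rho,\omega,\Omega$ are those of \cite{ZP}.

\subsection{Resistive and RC loads}

For a parallel resistor and for a parallel capacitor with rescaled voltage $u$,
respectively,
\begin{align}
dq&=\frac{j_0}{1+\rho r}\circ(dt+\sigma\,dW),\tag{R}\\
dq&=j_0\,\frac ur\,dt,\qquad du=\omega\Big(1-\frac ur\Big)dt+\omega\sigma\,dW.\tag{RC}
\end{align}

\subsection{LC load: two versions of the current}

Let $I_0w$ be the current in the LC branch, and $\kappa=\Omega^2/\omega$. Then
\begin{equation}\label{uw}
du=\omega w\,dt,\qquad dw=\kappa\,[r(1-w)-u]\,dt+\kappa\sigma r\circ dW .
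\end{equation}
By Kirchhoff's law the stack carries the rest of the supplied current:
\begin{equation}
dq=j_0\,[(1-w)\,dt+\sigma\,dW].\tag{LC}
\end{equation}
This is the current in the circuit equation (14) of \cite{ZP}, and it is the one
used in (\ref{uw}). The magnetization equations in the stochastic system (18)
of \cite{ZP}, however, contain
\begin{equation}
dq=j_0\,(1-w)\circ(dt+\sigma\,dW).\tag{LC$^*$}
\end{equation}
The two versions differ by $-j_0\sigma w\circ dW$. We treat both, writing $v=1$
for LC and $v=1-w$ for LC$^*$. In the circuits RC and LC, charge conservation
takes the form
\begin{equation}\label{charge}
q(t)=j_0\,\big[t+\sigma W_t-(u(t)-u(0))/\omega\big].
\end{equation}

By \emph{reference parameters} we mean those of \cite{ZP}: $H_{dz}=1.6$,
$H_k=0.05$, $H_a=0.2$, $\alpha=0.01$, $\beta=10/3$, $\varepsilon=0.3$,
$\rho=\omega=1$, $\Omega=1.5$. They give $K=0.85$, $b\approx0.80004$,
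$j_H=0.0105$ and $\kappa r\ge1.575$.

\subsection{Time averages}\label{s:aver}

Let $y$ stand for the circuit variables, if there are any. With $x_i\in[-1,1]$,
the variables $(x_i,\phi_i,y)$ form a diffusion with smooth coefficients, in
which each pole is represented by a circle. Denote its generator by $\cL$.

The It\^o correction in (\ref{uw}) is
$\kappa\varepsilon j_0Dv\,N^{-1}\sum_i(1-x_i^2)$. Hence $w$ has bounded forcing,
bounded noise amplitude, and damping between two positive constants. Take
$Q=\kappa u^2+\omega w^2+\eta uw$ with small $\eta>0$, or $Q=u^2$ for RC. Then
$\cL Q^n\le c_n'-c_nQ^n$ for every integer $n\ge1$, with $c_n>0$. Therefore solutions
exist for all times, all moments of $y$ stay bounded, and the martingales that
occur below are almost surely $o(t)$.

Under such a Lyapunov condition the occupation measures of a trajectory are
almost surely tight, and their limit points are stationary laws
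\cite[Sect.~2]{Benaim}. As $n$ is arbitrary, time averages of continuous
functions with polynomial growth in $y$ converge along the same subsequences.
A stationary law is a mixture of ergodic ones. In an ergodic law each unit
either sits at a definite pole or is \emph{interior}, that is, $|x_i|<1$. The
symbol $\E$ denotes expectation, in a stationary law unless a starting point is
specified, and $\|f\|_2=(\E|f|^2)^{1/2}$.

We speak of \emph{oscillation death} if every unit converges to a pole.
Unless stated otherwise, probabilities refer to an arbitrary initial state in
which all units are interior.

\section{From Lyapunov exponents to global attraction}\label{s:glob}

\subsection{Frozen circuit: the exponent exceeds half the trace}

When all units sit at poles, $X$ is a constant from the set
$\cX=\{-1,-1+2/N,\dots,1\}$, and we call the circuit \emph{frozen}. Then $y$ is
a mixing Ornstein--Uhlenbeck process, and $q/t$ tends to
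\begin{equation}\label{jbar}
\bar j=\frac{j_0}{1+\rho r}\ \ \text{(R)},\qquad
\bar j=j_0\ \ \text{(RC, LC)},\qquad
\bar j=j_0(1-\kappa rD)\ \ \text{(LC$^*$)}.
\end{equation}
The last value follows from $\sigma w\circ dW=\sigma w\,dW+\kappa rD\,dt$. By
(\ref{pole}), the largest Lyapunov exponent at the pole $p$ in this circuit is
\begin{equation}\label{lam}
\lambda_p(X)=p\,(\bar j-\alpha H_a)-\alpha K+\gamma,\qquad
\gamma=\lim_{t\to\infty}t^{-1}\log\|M_t\| ,
\end{equation}
where $\gamma$ depends on $p$ and $X$. For LC$^*$ at $p=X=1$, omitting $\gamma$
reproduces the exponent of \cite{ZP} and the threshold (\ref{Dtrap}).

\claim{(A)}{In all four models $0<\gamma\le b$, and $\gamma=b\,\E\sin\chi$ for
every stationary law of the frozen process $(y,\chi)$.}

We first show that $(y(1),M_1)$ has a density for every starting point. By
H\"ormander's theorem \cite{Horm}, it suffices that the noise field $B$ and the
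iterated brackets of $B$ and the drift $A$ span the tangent space. In model R
we have $B\propto\mR$, and the brackets supply $[\mR,\mS]$ and $\mS$. In model
RC we have $B\propto\partial_u$, the bracket $[B,A]$ supplies $\mR$, and the
rest is the same.

In the two LC models substitute $M=e^{\Theta(w)\mR}M'$, where
$\kappa r\,d\Theta/dw=\alpha j_0v$. Then $B\propto\partial_w$. The drift is a
polynomial of degree at most two in $w$, plus the term
$b\,e^{-\Theta\mR}\mS e^{\Theta\mR}$. Its derivatives in $w$ of order three and
higher are therefore pure matrix fields. At every point they span the
symmetric traceless matrices, because no nontrivial combination of
$\cos2\Theta$ and $\sin2\Theta$ is a polynomial. Their commutators supply
$\mR$, and $[B,A]$ supplies $\partial_u$.

Now we use Ledrappier's theorem \cite{Ledr}: a product of unimodular matrices
driven by a stationary Markov process can have $\gamma=0$ only if there is a
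measurable family of probability measures $\pi_y$ on the projective line with
$M_1\pi_{y(0)}=\pi_{y(1)}$ almost surely. The matrices that carry one given
measure to another lie in a coset of a proper closed subgroup of
$SL_2(\mathbb R)$, which is a null set. Since a density exists, $\gamma>0$.

By the Oseledets theorem, all directions except one then grow at the rate
$\gamma$. The exceptional direction at time $1$ is determined by $y(1)$ and the
later noise. Given these, $\chi(1)$ has a density, so it almost surely misses
that direction. Thus the time average of $b\sin\chi$ equals $\gamma$ from every
starting point, which proves (A).

If the ensemble converges to a configuration of poles, all limit points of its
occupation measures are stationary laws of the corresponding frozen circuit.
From (A) and (\ref{pole}) we obtain:

\claim{(B)}{Almost surely on the event of death with limiting mean $X$, every
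unit that tends to the pole $p$ satisfies $t^{-1}\log z\to\lambda_p(X)$. In
particular, such an outcome has probability zero if $\lambda_p(X)>0$.}

\subsection{Capture of the ensemble}

\claim{(C)}{Start from a state with a nonempty set $\cI$ of interior units, the
others being at poles. Let $X_*$ be the value of $X$ obtained by moving all
units of $\cI$ to the pole $p$. If $\lambda_p(X_*)<0$, then with positive
probability they all converge to $p$.}

Replace $\sigma\dot W$ by a constant $\xi_0$ with $p\xi_0$ large and negative.
Then $y$ stays bounded, and $q=j_0(1+\xi_0)t+O(1)$. In model R we have instead
$\dot q=j_0(1+\xi_0)/(1+\rho r)$. By (\ref{merc}), all units of $\cI$ tend to
$p$. Let $y_*$ be a limit point of $y(t)$. The support theorem \cite{SV} states
that every tube around such a controlled path, over a finite time, has positive
probability. So for each $\delta>0$ the process reaches the set
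\[
|y-y_*|<\delta,\qquad z_i<\delta^2\quad(i\in\cI)
\]
with positive probability. We restart the clock there.

Write $\lambda_p(X_*)=-4c$, and let $t_*$ be the first time at which some
$z_i$, $i\in\cI$, reaches $\delta e^{-ct}$. Let $(\bar y,\bar q)$ describe the
circuit frozen at $X_*$, started from $y_*$ and driven by the same $W$. For
$t<t_*$, the It\^o coefficients of $(y,q)$ differ from the frozen ones at the
same $y$ by $O(\delta e^{-ct}(1+|y|))$. The frozen circuit is linear and stable,
so variation of constants gives
$\|(y-\bar y)1_{t<t_*}\|_2=O(\delta e^{-c't})$ with some $c'>0$. The frozen
coefficients of $q$ are affine in $y$, and Doob's inequality yields
$\E\sup_{t<t_*}|q-\bar q|=O(\delta)$. With probability $1-O(\sqrt\delta)$ this
supremum is less than $\sqrt\delta$.

Divide time into blocks of length $T$. Let $\Gamma_n$ be the logarithm of the
norm of the frozen propagator (\ref{M}) over the $n$-th block. It is the
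maximum of $\int b\sin\chi\,dt$ over initial angles. Fix $T$ so that the
stationary mean of $\Gamma_n$ is at most $(\gamma+c)T$. On the event above,
Gronwall's inequality for $\chi_i-2\alpha q$ bounds the true integral over each
block before $t_*$ by $\Gamma_n+O(\sqrt\delta)$. The ergodic theorem for
$\Gamma_n$ and $\bar q$ now gives
\[
\log z_i(t)\le2\log\delta+\Xi-2ct+O(\sqrt\delta)(1+t),\qquad t\le t_*,
\]
where the random variable $\Xi$ is finite and depends only on the frozen
process. For small $\delta$, with probability at least $1/2$ the right side
stays strictly below $\log\delta-ct$. Then $t_*=\infty$, and (C) is proved.

\subsection{Criterion for global oscillation death}

Call a pole \emph{repelling} if, in every ergodic law in which a unit sits at
that pole, the drift of $\log z$ in (\ref{pole}) has a positive mean for this
unit. The other units may be oscillating in such a law.

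\claim{(D)}{If the pole $-p$ is repelling, almost surely no unit converges to
it. If in addition $\lambda_p(p)<0$, almost surely all units converge to $p$.
Both hypotheses hold if $\lambda_p(X)<0<\lambda_{-p}(X)$ for all $X\in\cX$.}

Consider $\Psi_i=\log[2/(1+px_i)]\ge0$. Its first two derivatives in $s_i$ are
$x_i-p$ and $1-x_i^2$, so $\cL\Psi_i$ extends continuously to both poles. Its
mean in an ergodic law is as follows.
\begin{itemize}
\item If the unit sits at $p$, the mean is zero.
\item If the unit is interior, the mean equals $\lim\Psi_i(t)/t$. This is zero,
because $\Psi_i(t)$ is finite and stationary.
\item If the unit sits at $-p$, the mean is $-2$ times the mean rate of escape
from that pole, hence negative.
\end{itemize}
For a limit point of the occupation measures, on the other hand, the mean of
$\cL\Psi_i$ is a limit of $\Psi_i(t)/t$ and cannot be negative. Consequently
the limit point gives no weight to $x_i=-p$. This proves the first assertion.

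Let $\lambda_p(p)<0$. An ergodic law with no unit at $-p$ has no interior units
either: by (C) they would converge to $p$ with positive probability, contrary
to stationarity. So every limit point is concentrated on $x_1=\dots=x_N=p$. By
(A), $t^{-1}\log z_i\to\lambda_p(p)<0$ for all $i$.

Finally, if $\lambda_p(X)<0$ on all of $\cX$, then (C) excludes interior units
from every ergodic law. The rates of escape from $-p$ are then among the
numbers $\lambda_{-p}(X)$, which gives the last assertion.

\section{Thresholds of oscillation death}\label{s:noise}

In a frozen circuit we use the notation
\[
\nu=H_a+pK+\alpha\bar j,\qquad V(\chi)=2(\nu+b\cos\chi),\qquad
\gamma_0=\sqrt{b^2-\nu^2}\quad\text{if }|\nu|<b .
\]

\subsection{Model LC$^*$: death in the aligned state}

\claim{Theorem 1.}{Fix $\varepsilon,\omega,\Omega$, fields with
$H_k<H_a<H_k+H_{dz}$, and any $j_*<j_{st}$. There are constants $\alpha_0,c_*>0$
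such that for $\alpha\le\alpha_0$, $j_H<j_0\le j_*$ and every $N$, model LC$^*$
has the following properties. For $D\le D_{\rm trap}$, oscillation death has
probability zero. For $D>D_{\rm trap}(1+c_*\alpha^2j_0)$, all units almost
surely converge to the aligned state, at the rate $\lambda_+(1)<0$. At the
reference parameters this holds for $I_H<I_0\le0.03$ with $c_*=40$.}

The last range extends to $9.5\,I_H$. At $I_0=0.01$, for example, the
probability of death is zero for $D\le0.43492$ and one for $D\ge0.43498$.

For the proof we need an upper bound on $\gamma$ at the aligned pole and a
lower bound at the other. Put $k=\kappa r$, $P=kD$, $g=2\alpha j_0$,
$\Delta=g^2D$ and $\hat u=\Omega(u-r)/\omega$. Both frozen LC models have the
It\^o form
\begin{equation}\label{frozen}
\begin{gathered}
d\hat u=\Omega w\,dt,\qquad dw=-(kw+\Omega\hat u)\,dt+k\sigma\,dW,\\
d\chi=(V-gw)\,dt+g\sigma v\,dW .
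\end{gathered}
\end{equation}
In the stationary state $\hat u$ and $w$ are independent centered Gaussian
variables of variance $P$. To remove the colored term $gw$ we use
\begin{equation}\label{ell}
\ell=\frac{\zeta w-\Omega\hat u}{\zeta^2+k\zeta+\Omega^2},\qquad
d\ell=(\zeta\ell-w)\,dt+Z\sigma\,dW,\qquad
Z=\frac{k\zeta}{\zeta^2+k\zeta+\Omega^2},
\end{equation}
with a constant $\zeta$ to be chosen. We shall also use that
$\|f^2\|_2\le\sqrt3\,\E f^2$ for any real Gaussian $f$.

\subsubsection{Aligned pole: upper bound}

Let $\nu>b$ and $\varpi=\sqrt{\nu^2-b^2}$. The angle defined by
\[
e^{i\vartheta}=\frac{b+\nu\cos\chi+i\varpi\sin\chi}{\nu+b\cos\chi},\qquad
n=\frac{d\vartheta}{d\chi}=\frac{\nu-b\cos\vartheta}{\varpi},
\]
rotates uniformly in the absence of noise, since $nV=2\varpi$. With
$n'=dn/d\vartheta$, both $n$ and $|in'-n|$ are at most $\bar n=(\nu+b)/\varpi$.
Choose $\zeta=-2i\varpi$. The stationarity relations
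$\E\cL\log(\nu+b\cos\chi)=0$ and $\E\cL(\ell e^{i\vartheta})=0$ read
\begin{align}
2\gamma&=\frac b\varpi\Big(g\,\E[w\sin\vartheta]-\Delta\,\E[v^2n\cos\vartheta]\Big),\label{id1}\\
\E[we^{i\vartheta}]&=\E\Big[ne^{i\vartheta}\big(ig(2DZv-\ell w)+\Delta v^2\ell\,(in'-n)\big)\Big].\label{id2}
\end{align}
Here $|Z|\le1$, $\E v^2=1+P$ and $\|\ell\|_2\le\Lambda\sqrt{D/k}$, where
$\Lambda^2=1+\Omega^2/(4\varpi^2)$. Insert (\ref{id2}) into (\ref{id1}) and
apply the Cauchy--Schwarz inequality to each term:
\begin{equation}\label{upper}
\gamma\le\frac{b\,\Delta(1+P)}{2(\nu-b)}\Big(3+\Lambda+\Lambda\bar n\sqrt{3\Delta/k}\Big).
\end{equation}

By (\ref{lam}), $\lambda_+(X)=j_0(P_0-P)+\gamma$, where $P_0=1-j_H/j_0$. Suppose
that $\lambda_+(X)\ge0$. Since $\gamma\le b$, we have $j_0P\le j_0+b$. As
$\alpha\to0$, it follows that $\nu-b\to H_a+H_k$ and $\Delta\to0$ uniformly.
Hence (\ref{upper}) gives $\gamma\le c_1\alpha^2j_0^2P(1+P)$ with a constant
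$c_1$, and
\begin{equation}\label{Pineq}
P\,[1-c_1\alpha^2j_0(1+P)]\le P_0<1 .
\end{equation}
Using $j_0(1+P)\le2j_0+b$ in the bracket, we find $P\le1+O(\alpha^2)$.
Reinserting this, we get $P\le P_0(1+c_*\alpha^2j_0)$. But
$P\ge P_0D/D_{\rm trap}$ for every $X$. We conclude that
\begin{equation}\label{north}
\lambda_+(X)<0\ \text{ for all }X\quad\text{if}\quad D>D_{\rm trap}(1+c_*\alpha^2j_0).
\end{equation}

At the reference parameters with $j_0\le0.1$, the bound $j_0P\le j_0+b$ implies
$\nu\ge1.0419$ and $\Delta/k\le1.5\cdot10^{-5}$. Then $b/(2(\nu-b))\le1.66$,
$\Lambda\le1.51$ and $\bar n\le2.77$, so $c_1=19.5$ is admissible. Now
(\ref{Pineq}) gives first $P<1.002$ and then (\ref{north}) with $c_*=40$.

\subsubsection{Antiparallel pole: lower bound}

Let $|\nu|<b$, and for LC$^*$ let $P\le2$. We must show that the noise does not
keep the angle near the stable direction of the saddle. Choose
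$\zeta=2\gamma_0$, so that $0<Z<1$ and $\E\ell^2=DZ(1-Z)/\zeta$. The corrected
angle $\tilde\chi=\chi-g\ell$ obeys
\[
d\tilde\chi=\big[V(\tilde\chi)+(V'(\tilde\chi)-\zeta)g\ell+\mathcal R\big]dt
+g\sigma\tilde v\,dW,\qquad|\mathcal R|\le bg^2\ell^2 .
\]
Here $\tilde v=v-Z$ is Gaussian or constant, and $m=\E\tilde v^2$ satisfies
$(1-Z)^2\le m\le3$. Introduce $\theta$ and new quantities $n,\bar n$ by
\[
e^{i\tilde\chi}=\frac{-\nu-b\sin\theta+i\gamma_0\cos\theta}{b+\nu\sin\theta},\qquad
n=\frac{d\theta}{d\tilde\chi}=\frac{b+\nu\sin\theta}{\gamma_0},\qquad
\bar n=\frac{b+|\nu|}{\gamma_0}.
\]
Then $1/\bar n\le n\le\bar n$ and $|n'|\le|\nu|/\gamma_0\le\bar n/2$. With
$S=\sin\frac\theta2$, $C=\cos\frac\theta2$ and $Y=S^2|C|$ we have
\[
nV=-2\zeta SC,\qquad
|n(V'-\zeta)|=4|C(bC+\nu S)|\le2\zeta\bar n|C|,\qquad
n|\mathcal R|\le\tfrac12\zeta\bar n^2g^2\ell^2 .
\]
The first two derivatives of $S^4$ in $\theta$ are $2S^3C$ and $3S^2C^2-S^4$.
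Therefore
\begin{align*}
\cL S^4&\le-4\zeta Y^2+4\zeta\bar ng|\ell|Y^{3/2}
+\bar n^2Y\big(\zeta g^2\ell^2+\sqrt{10}\,\Delta\tilde v^2\big)-\Delta\tilde v^2n^2S^4\\
&\le-3\zeta Y^2+\bar n^2YG-\Delta\tilde v^2n^2S^4,\qquad
G=5\zeta g^2\ell^2+\sqrt{10}\,\Delta\tilde v^2 .
\end{align*}
We have $\|G\|_2\le\sqrt3\,\Delta[5Z(1-Z)+\sqrt{10}\,m]\le10.8\,\Delta\sqrt m$.
By convexity in $\sqrt m$, the last step need only be checked at the two ends
of the range of $m$. Put $\tau=\bar n^4\Delta/\zeta$. The relation
$\E\cL S^4=0$ gives
$3\zeta\|Y\|_2^2+\Delta\,\E[\tilde v^2n^2S^4]\le\bar n^2\|G\|_2\|Y\|_2$, whence
\begin{equation}\label{YS}
\|Y\|_2\le7\tau/\bar n^2,\qquad\E[\tilde v^2n^2S^4]\le10\,m\tau .
\end{equation}

Next, for $0<\eta\le1/5$ the event $\tilde v^2\le\eta^2m$ has probability at
most $\eta$. To see this, let $\tilde v/\sqrt m$ have standard deviation
$\varsigma>0$, and let a point $x$ lie $t$ standard deviations from its mean.
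Then $1\le\varsigma\sqrt{1+t^2}+|x|$. Since $\sqrt{1+t^2}\,e^{-t^2/2}\le1$, the
density at $|x|\le1/5$ is at most $1/(0.8\sqrt{2\pi})<1/2$. For constant
$\tilde v$ the event is empty.

From $n^2\ge2n-1\ge1-2\bar n|SC|$ we get $S^2\le n^2S^4+3\bar nY$. Together with
(\ref{YS}), this gives
\[
\E S^2\le\eta+10\tau/\eta^2+21\tau\le\eta+11\tau/\eta^2 .
\]
Finally,
\[
b\sin\tilde\chi=\gamma_0\cos\theta-\frac{\nu\sin\theta\cos\theta}{n}
\ge\gamma_0\big(1-2S^2-\bar n^2\sqrt Y\big),
\]
and replacing $\tilde\chi$ by $\chi$ changes the mean by at most
$bg\|\ell\|_2\le\gamma_0\sqrt\tau/2$. By (A),
\begin{equation}\label{lower}
\gamma\ge\gamma_0\big(1-2\eta-22\,\tau/\eta^2-3.2\,\bar n\sqrt\tau\big),\qquad0<\eta\le1/5 .
\end{equation}

Now $\lambda_-(X)=\gamma-\bar j-\alpha(K-H_a)$. By (A) this is positive whenever
$\bar j+\alpha(K-H_a)\le0$. In the remaining case
$P<1+\alpha(K-H_a)/j_0<2$, so (\ref{lower}) applies with $\tau=O(\alpha^2)$.
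Choose $\eta$ with $(1-2\eta)j_{st}>j_*$. Since $\gamma_0\to j_{st}$ as
$\alpha\to0$, for small $\alpha$ we obtain
\begin{equation}\label{south}
\lambda_-(X)>0\quad\text{for all $X$ and all $D$}.
\end{equation}
At the reference parameters with $j_0\le0.1$, the remaining case has
$j_0P\le0.1065$, $\gamma_0\ge0.466$, $\bar n\le3.11$ and
$\Delta\le2.71\cdot10^{-6}$, so that $\tau\le2.8\cdot10^{-4}$. With $\eta=1/5$,
Eq.~(\ref{lower}) gives $\gamma>0.13$, whereas $\bar j+\alpha(K-H_a)\le0.1065$.
Thus (\ref{south}) holds here too.

\subsubsection{Location of the transition}

For $D\le D_{\rm trap}$ we have $\lambda_+(1)\ge\gamma>0$. Every configuration
of poles other than the aligned one contains an antiparallel unit. By (B) and
(\ref{south}), death has probability zero. Above the window, (\ref{north}),
(\ref{south}) and (D) give almost sure alignment. This proves Theorem~1.

Inside the window, the argument for (\ref{north}) still covers all
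$X\le1-2/N$, provided that $2\varepsilon/[N(1-\varepsilon)]>c_*\alpha^2j_0$. In
the reference range this holds for $N\le2000$. For such arrays the probability
of death is exactly one if $\lambda_+(1)<0$, and zero if $\lambda_+(1)>0$.

The term missing from (\ref{Dtrap}) can also be evaluated. Let $g\to0$ in
(\ref{frozen}), with the other constants fixed. In the limiting stationary law,
$\vartheta$ is uniform and independent of the mixing process $y$. Since
$\E[\ell w]=DZ$, Eqs.~(\ref{id1}) and (\ref{id2}) yield
\[
\gamma=\frac{\alpha^2j_0^2\,b^2D}{\varpi^2}
\left[kD+\frac{(\Omega^2-4\varpi^2)^2}{(\Omega^2-4\varpi^2)^2+4k^2\varpi^2}+o(1)\right].
\]
This is parametric excitation by the component of the current noise at twice
the precession frequency. Its smallness explains the agreement with
simulations reported in \cite{ZP}.

\subsection{RC and LC loads: death in the antiparallel state}

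\claim{Theorem 2.}{Consider the circuit RC or LC with arbitrary parameters,
arbitrary $N$ and $D>0$, and $j_0>j_H$. Almost surely no unit converges to the
aligned state. If $\lambda_-(-1)>0$, oscillation death has probability zero. If
$\lambda_-(-1)<0$, all units almost surely converge to the antiparallel state.
The latter case occurs for all sufficiently large $D$.}

\subsubsection{The aligned pole always repels}

By (B) and (D), all assertions but the last follow once the aligned pole is
shown to be repelling. Take an ergodic law in which some unit, with angle
$\chi$, sits at this pole. By (\ref{charge}) the mean current is $j_0$, whatever
the other units do. The mean rate of escape is therefore
$j_0-j_H+b\,\E\sin\chi$, and it suffices to show that $\E\sin\chi\ge0$.

Let $\mathbf y$ comprise $y$ and the coordinates of the interior units
$i\in\cI$. Units at the poles contribute only constants to $X$, so $\mathbf y$
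evolves autonomously. Thus $M_t$ is a function of $\mathbf y(0)$ and $W$.

Suppose that $\E\sin\chi<0$. Then $M_t$ almost surely contracts the direction
$\chi(0)$ to zero. Since $\det M_t=1$, at most one direction has this property.
Draw two values of $\chi(0)$ independently from its conditional law given
$\mathbf y(0)$, and use the same $W$ for both. Both are contracted, so they
coincide. Hence the stationary law of $(\mathbf y,\chi)$ is carried by the
graph of a measurable function $\chi=f(\mathbf y)$. We show that this is
impossible.

The drift $A$ and the noise field $B$ of $(\mathbf y,\chi)$ are analytic. By
Nagano's theorem \cite{Nagano}, the state space splits into immersed manifolds,
or leaves, whose tangent spaces are spanned by $A$, $B$ and their brackets. We
claim that $\partial_\chi$ is tangent to all leaves.

Let $A_0$ be the field (\ref{merc}) at zero current, acting on the interior
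units and on $\chi$. The translation produced by the current is
\[
\mathcal T=\sum_{i\in\cI}(-\partial_{s_i}+2\alpha\partial_{\phi_i})+2\alpha\partial_\chi .
\]
For RC we have $B\propto\partial_u$ and
$[\partial_u,A]=(j_0\mathcal T-\omega\partial_u)/r$. Hence $B_1=\mathcal T$ and
$A_1=A_0$ are tangent to the leaves. For LC take the tangent fields
\[
B_1=\frac{B}{\sigma j_0}=\mathcal T+\frac{\kappa r}{j_0}\,\partial_w,\qquad
A_1=A-\frac{1-w}{\sigma}B=A_0+\omega w\,\partial_u-\kappa u\,\partial_w ,
\]
and replace $w$ by $w'=w-\mu\sum_{\cI}\log\cosh s_i$ with
$\mu=\kappa\varepsilon/(j_0N)$. In both circuits $B_1$ now has constant
coefficients. Its flow is a translation that preserves each leaf, so $A_1$ with
its argument shifted by $q'B_1$ is tangent for every real $q'$.

Let $pq'\to-\infty$, which moves the interior units to the pole $p$. The
shifted field is the sum of an affine function of $q'$, a vanishing remainder,
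and the harmonic term $bE_p(2\alpha q'+\delta_p)$. By (\ref{pole}),
\[
E_p(c)=\sum_{i\in\cI}\big[\sin(\phi_i+c)(\mu\partial_{w'}-p\,\partial_{s_i})
+2\cos(\phi_i+c)\,\partial_{\phi_i}\big]+2\cos(\chi+c-\delta_p)\,\partial_\chi ,
\]
where the term with $\mu$ is absent for RC. Second differences in $q'$ with step
$\pi/(2\alpha)$ remove the affine part. Passing to the limit along a sequence
of fixed phase, we find that every $E_p(c)$ is tangent. So is
\[
E_-(c)-E_+(c)=2\sum_{i\in\cI}\sin(\phi_i+c)\,\partial_{s_i}
+4\cos\delta_-\cos(\chi+c)\,\partial_\chi .
\]
The commutator of these fields for $c=0$ and $c=\pi/2$ equals
$-16\cos^2\delta_-\,\partial_\chi$. This proves the claim.

A diffusion with one Wiener process stays on its leaf, since it is a
composition of the flow of $B$ and the flow of a time-dependent tangent field
\cite{Suss}. On the leaf, $1-\cL^*$ is hypoelliptic by H\"ormander's theorem.
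The law of the state at an independent exponential time of unit mean therefore
has a density on the leaf away from the starting point. It has no atom at that
point, because $u$ or $w$ has nonvanishing quadratic variation.

Each leaf is a union of $\chi$-circles, and the graph of $f$ meets each circle
once. So the graph has measure zero in every leaf, and probability zero at the
exponential time from every starting point. It cannot carry a stationary law.
Hence $\E\sin\chi\ge0$, and the aligned pole is repelling.

\subsubsection{Strong noise stabilizes the saddle}

We have $\lambda_-(-1)=\gamma-j_0-\alpha(K-H_a)<\gamma-2\alpha K$. It remains
to check that $\gamma\to0$ as $D\to\infty$. For LC, the relation
$\E\cL\sin\chi=0$ and Eq.~(\ref{frozen}) give
\[
\gamma\le b\,\big(2|\nu|+2b+\sqrt{k\Delta}\big)/\Delta\to0 .
\]
For RC, $\dot\chi=V+\sqrt{\omega\Delta/r}\;\xi$, where $\xi$ is an
Ornstein--Uhlenbeck process of unit variance whose law does not depend on $D$.
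Stationarity of $\xi\cos\chi/(\xi^2+\eta^2)$ implies
$\E[\xi^2\sin\chi/(\xi^2+\eta^2)]=O(\Delta^{-1/2})$ for each $\eta>0$. Hence
$\limsup\gamma\le b\,\E[\eta^2/(\xi^2+\eta^2)]$, which vanishes as $\eta\to0$.
This completes the proof of Theorem~2.

Moderate noise does not stabilize the saddle. For LC at the reference
parameters, $I_0=0.01$ and $D\le10$, we have $\tau\le4.5\cdot10^{-4}$. Then
(\ref{lower}) gives $\gamma>0.06$, while $j_0+\alpha(K-H_a)<0.04$. Thus in the
example $I_0=0.01$, $D=0.5$ of \cite{ZP}, death has probability one in model
LC$^*$ and probability zero in the circuit LC.

\subsection{Resistive load: exact threshold}

Put $\Delta=4\alpha^2\bar j^{\,2}D$. The frozen angle obeys
$d\chi=V\,dt+\sqrt{2\Delta}\,dW$, a classical solvable problem
\cite{IL,Risken}. The moments $f_n=\E e^{-in(\chi-\pi/2)}$ satisfy
$(2i\nu+n\Delta)f_n=b(f_{n-1}-f_{n+1})$ for $n\ge1$. The bounded solution is
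proportional to the modified Bessel function
$\mathrm I_{n+2i\nu/\Delta}(2b/\Delta)$, so
\begin{equation}\label{bessel}
\gamma(\Delta,\nu)=b\,\mathrm{Re}\,
\frac{\mathrm I_{1+2i\nu/\Delta}(2b/\Delta)}{\mathrm I_{2i\nu/\Delta}(2b/\Delta)} .
\end{equation}

\claim{Theorem 3.}{In model R let $j=j_0/[1+\rho(1+\varepsilon)]$,
$\nu=H_a-K+\alpha j$ and $a=j+\alpha(K-H_a)$. Assume that $H_k<H_a\le K$,
$\alpha j_0\le b/4$, $j>j_H$ and $a<\gamma_0/6$. Then the equation
$\gamma(\Delta,\nu)=a$ has a unique root $\Delta_c$, and
$b^2/a-10a\le\Delta_c\le b^2/a$. Put $D_c=\Delta_c/(4\alpha^2j^2)$. For every
$N$, oscillation death has probability zero if $D<D_c$, and all units almost
surely converge to the antiparallel state if $D>D_c$.}

At the reference parameters the hypotheses hold for $0.0073\le I_0\le0.049$.

The right side of (\ref{bessel}) is $b/2$ times the logarithmic derivative of
$|\mathrm I_{2i\nu/\Delta}|^2$ with respect to its argument. The series for a
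product of two Bessel functions \cite[Eq.~10.31.3]{DLMF} turns it into
\[
\gamma=\frac\Delta2\,\langle n\rangle,\qquad
\langle n\rangle=\frac{\sum_{n\ge0}nw_n}{\sum_{n\ge0}w_n},\qquad
w_n=\binom{2n}{n}\prod_{l=1}^n\frac{b^2}{l^2\Delta^2+4\nu^2}.
\]
Since $(n+1)w_{n+1}\le2b^2w_n/\Delta^2$ and $\langle n\rangle\ge w_1/(1+w_1)$,
\begin{equation}\label{twoside}
\frac{b^2\Delta}{\Delta^2+4\nu^2+2b^2}\le\gamma\le\frac{b^2}{\Delta}.
\end{equation}

There is no root with $\Delta\le3b$. For $\Delta\le2\gamma_0$, put
$m=\lfloor2\gamma_0/\Delta\rfloor\ge\gamma_0/\Delta$. The ratio of $w_n$ to
$\binom{2n}n4^{-n}$ is nondecreasing for $n\le m$, and the latter weights give
$n$ the mean $m/3$ on $\{0,\dots,m\}$. Hence $\langle n\rangle\ge m/3$ and
$\gamma\ge\gamma_0/6>a$. For $2\gamma_0\le\Delta\le3b$, the lower bound in
(\ref{twoside}) is smallest at an endpoint. Its values there are $\gamma_0/3$
and at least $b/5$, so again $\gamma>a$.

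For $\Delta\ge3b$, the exponent $\gamma$ strictly decreases when either $D$ or
$\bar j\in[j,j_0]$ is increased. In both cases $|\nu|\le b$, and
$d\nu/d\log\Delta$ equals $0$ or $\alpha\bar j/2\le b/8$. Therefore
\[
d_l=\frac{d\log(l^2\Delta^2+4\nu^2)}{d\log\Delta}
\ge\frac{2l^2\Delta^2-b^2}{l^2\Delta^2+4b^2}\ge\frac{17}{13}.
\]
By (\ref{twoside}) we have $\langle n\rangle\le2/9$, so
$\mathrm{Var}\,n\ge\langle n\rangle-\langle n\rangle^2\ge\frac79\langle n\rangle$.
Nondecreasing functions of $n$ have nonnegative covariance, and thus
\[
\frac{d\log\gamma}{d\log\Delta}
=1-\frac{\mathrm{Cov}(n,\sum_{l\le n}d_l)}{\langle n\rangle}
\le1-\frac{17}{13}\cdot\frac79<0 .
\]
So the root exists and is unique. By (\ref{twoside}),
$\Delta_c\le b^2/a\le\Delta_c+6b^2/\Delta_c$. With $\Delta_c>3b$ this gives
$\Delta_c\ge0.6\,b^2/a$, and then $6b^2/\Delta_c\le10a$, as claimed.

The current $\bar j$ takes its smallest value $j$ at $X=-1$. Therefore
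$\lambda_+(X)>j-j_H>0$ for all $X$. For $D<D_c$ we also have
$\lambda_-(-1)=\gamma-a>0$, and (B) excludes death. For $D>D_c$, monotonicity in
$\bar j$ gives $\lambda_-(X)\le\lambda_-(-1)<0$, and (D) applies. This proves
Theorem~3.

\subsection{Discussion}

Equation (\ref{lam}) shows the two ways in which noise can act on an
equilibrium: through the mean current $\bar j$ and through the term $\gamma$.
At the aligned pole $\gamma$ vanishes without noise and can never be negative.
Stabilization there requires a reduction of the mean current. Model LC$^*$
provides one, because by (\ref{jbar}) a fraction $\kappa rD$ of the supplied
direct current disappears. A branch that contains a capacitor cannot carry
this fraction.

The same reasoning applies to any stable linear load and any stationary signal
with zero mean. At the equilibrium the circuit is linear, so the signal leaves
$\bar j$ unchanged and cannot lower the Lyapunov exponent of the aligned state.
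A realization of the effect of \cite{ZP} would need a rectifying or mixing
element.

At the saddle the situation is reversed. The trace is already negative, and
the instability comes entirely from $\gamma$. The term $2\alpha\,dq$ in
(\ref{merc}) rotates the magnetization about the field axis and mixes the
unstable direction with the stable one, as in \cite{ACW}. This term is
proportional to the small damping constant, so the required noise is very
strong. At the reference parameters and $I_0=0.01$, Theorem~3 gives
$3.60\cdot10^8<D_c<3.63\cdot10^8$. This is far beyond what a device could
sustain, and it explains why no death was seen for this load in \cite{ZP}.

\section{Conclusion}

We have determined when common current noise stops a serial array of STOs, for
any size of the array and all initial orientations off the field axis. For the
equations of Zaks and Pikovsky, the probability of death rises from zero to one
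within a narrow explicit window just above their estimate. In RC and LC
circuits that conserve charge, the aligned state is never restabilized, and the
sign of one exponent decides whether the array dies in the antiparallel state.
For the resistive load this sign changes at an exactly known intensity.

We have not treated the borderline case of a vanishing exponent. Nor have we
proved that the decisive exponent changes sign only once in the models with
reactive loads. Thermal noise, which acts on each unit separately and destroys
the invariance of the poles, would require a different analysis.

\end{document}
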